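\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ovl}{\overline}
\newcommand{\G}{\Gamma}
\newcommand{\St}{\mathcal S}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Graph}{Graph}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Elementary counterexamples to Nash-Artin approximation]{Elementary counterexamples to the Nash-Artin approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rond's theorem that a real algebraic elliptic Bishop surface can fail to have the Nash-Artin approximation property. The quadric $z=|w|^2$ is already an example, and the obstruction is the logarithmic growth of one explicit power series. We also give an elementary and self-contained proof for Rond's seven surfaces, with his original target hypersurface.
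\end{abstract}

\maketitle

\section{Introduction}

Holomorphic maps between real algebraic submanifolds of complex spaces are often forced to be algebraic. H. Poincar\'e observed this for spheres in $\C^2$ \cite{Po}, and S. Webster proved it for biholomorphisms between Levi nondegenerate hypersurfaces \cite{We} (see \cite{BER} for a survey). When transcendental maps do exist, one may still hope to approximate them by algebraic ones, in the spirit of Artin's theorem \cite{Ar}. N. Mir called this the Nash-Artin approximation property (Definition \ref{def} below). He established it for real algebraic hypersurfaces and for real algebraic CR manifolds whose orbits have constant dimension \cite{Mir}.

G. Rond showed in \cite{Ro20} that the property does not always hold. He found a real algebraic elliptic Bishop surface $M\subset\C^2$, with vanishing Bishop invariant, and a smooth real algebraic hypersurface $\G\subset\C^3$, such that some holomorphic germs have their graph over $M$ contained in $\G$, but no algebraic germ does. In fact he found seven such surfaces, each attached to a family of walks in the quarter plane. The transcendence comes from a deep theorem of I. Kurkova and K. Raschel \cite{KR}, which is proved by analytic continuation on the universal cover of an elliptic curve. Later Rond found Bishop surfaces that are biholomorphically but not algebraically equivalent \cite{Ro25}. This gives further counterexamples, based on the convergence and divergence theorems of J. Moser and S. Webster \cite{MW}.

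The purpose of this note is to prove the theorem of \cite{Ro20} by elementary means. The whole proof is Section \ref{example}. We take for $M$ the quadric $z=|w|^2$ and ask that $\re h=1/|1-w|$ on $M$. A solution can be written down, and every solution involves the series $\sum 16^{-n}\binom{2n}{n}^2z^n$, which is transcendental because it grows like a logarithm. This series is the classical example of a transcendental Hadamard product of algebraic series, and the growth argument is classical too (see \cite{Ju}, \cite{Fl}). Our contribution is to notice that it obstructs approximation on the quadric.

The last two sections, which do not depend on Section \ref{example}, recover the exact statement of \cite{Ro20} for his seven surfaces and his hypersurface. We replace \cite{KR} by an argument with minimal polynomials, which shows that an algebraic solution would be rational. The group that we use, and the fixed point test for its infinitude, are taken from \cite{BM}. Rational solutions of our equation are the decoupling functions of \cite{BBR}, where averaging and the absence of rational invariants for an infinite group also appear. The plan of reducing to a rational solution and then examining its poles is close to that of C. Hardouin \cite{Ha}, who uses Tate uniformization and results on differential transcendence. The papers \cite{KR} and \cite{Ha} prove that the series are not even D-finite. We neither need nor reprove this.

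\section{The Nash-Artin approximation property}

\begin{defi}[\cite{Mir}]\label{def}
Let $(M,0)\subset(\C^N,0)$ be a germ of real algebraic manifold, and let $\G\subset\C^N\times\C^{N'}$ be a real algebraic set. A holomorphic germ $h:(\C^N,0)\to\C^{N'}$ is a \emph{solution} for $(M,\G)$ if
$$\Graph(h)\cap(M\times\C^{N'})\subset\G.$$
The germ $(M,0)$ has the \emph{Nash-Artin approximation property} if, for all $N'$, $\G$ and $\ell\in\N$, every solution for $(M,\G)$ agrees up to order $\ell$ with a solution whose components are algebraic power series.
\end{defi}

So the property fails as soon as some pair $(M,\G)$ has a solution but no algebraic solution.

\begin{rem}\label{rem}
All our surfaces are locally graphs $z=|w|^2+O(|w|^3)$ of real valued functions. They are therefore elliptic Bishop surfaces with Bishop invariant $0$ (see \cite{Bi}, \cite{MW}). On such a surface, the condition of being a solution is an identity between power series in $w$ and $\ovl w$, which may be treated as independent variables. In this form it also makes sense for formal $h$.

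We write $\ovl h$ for the series obtained by conjugating the coefficients of $h$. If $h(z,w)$ is algebraic, so is $\ovl h$. So is $h(z,0)$: take a polynomial equation for $h$ that is not divisible by $w$, and set $w=0$.
\end{rem}

\section{Example}\label{example}

Put $p_n=4^{-n}\binom{2n}{n}$, so that $0<p_n\leq 1$ and $(1-w)^{-1/2}=\sum_{n\geq0}p_nw^n$.

\begin{lem}\label{log}
The series $E(z)=\sum_{n\geq 0}p_n^2z^n$ is transcendental.
\end{lem}

\begin{proof}
By Wallis' formula $p_n^2\sim 1/(\pi n)$. Hence $E(z)\sim\frac1\pi\log\frac1{1-z}$ as $z\to1^-$. If $E$ were algebraic, Puiseux's theorem would give $E(z)\sim\kappa(1-z)^\alpha$ with $\kappa\neq0$ and $\alpha\in\Q$. These two estimates are incompatible.
\end{proof}

\begin{thm}\label{main}
Let
$$M=\{(z,w)\in\C^2\mid z=|w|^2\},\qquad \G=\{(z,w,h)\in\C^3\mid(\re h)^2\,|1-w|^2=1\}.$$
Then $\G$ is a smooth real algebraic hypersurface, the pair $(M,\G)$ has a holomorphic solution, and every solution, even a formal one, is transcendental. In particular $(M,0)$ does not have the Nash-Artin approximation property.
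\end{thm}

\begin{proof}
The set $\G$ is the disjoint union of the two smooth hypersurfaces $\re h=\pm1/|1-w|$, where $w\neq1$. So $h$ is a solution if and only if, for one choice of sign,
\begin{equation}\label{quad}
\re h(w\ovl w,w)=\pm\frac1{|1-w|}=\pm\sum_{i,j\geq0}p_ip_j\,w^i\ovl w^j.
\end{equation}
The series
$$h(z,w)=\sum_{n\geq0}p_n^2z^n+2\sum_{n\geq0,\ k\geq1}p_np_{n+k}\,z^nw^k$$
converges on the unit bidisc and satisfies \eqref{quad} with the sign $+$.

Now let $h$ be any solution. Comparing the coefficients of the monomials $w^n\ovl w^n$ in \eqref{quad}, we obtain
$$h(z,0)+\ovl h(z,0)=\pm2E(z).$$
If $h$ were algebraic, $E$ would be algebraic by Remark \ref{rem}, contrary to Lemma \ref{log}.
\end{proof}

\section{Generating series of seven walks in the quarter plane}

We now turn to the surfaces used in \cite{Ro20}. A set of steps $\St$ is encoded by the polynomial $P(x,y)=\sum_{(i,j)\in\St}x^{i+1}y^{j+1}$. For the seven sets of \cite[Figure 1]{Ro20},
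\begin{align*}
P(x,y)&=1+a(x+y)+b(x^2+y^2)+c\,xy(x+y)+d\,x^2y^2\\
&=A(x)y^2+B(x)y+C(x),
\end{align*}
where $A=b+cx+dx^2$, $B=a+cx^2$, $C=1+ax+bx^2$, and $(a,b,c,d)$ is given by the table below. Its last two columns are used only in Lemma \ref{infinite}.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c||c|c}
\text{case}&(a,b,c,d)&A(x)&\text{equation for }\xi&s\\ \hline
1&(0,0,1,1)&x+x^2&\xi^4+\xi^3=1&1/(1+\xi)\\
2&(1,0,0,1)&x^2&\xi^4=\xi+1&\xi/(1+\xi)\\
3&(1,0,1,0)&x&\xi^3=\xi+1&(1+2\xi)/(1+\xi)\\
4&(0,1,1,0)&1+x&\xi^3=1&(4+\xi)/(1+\xi)\\
5&(0,1,1,1)&1+x+x^2&\xi^4+\xi^3=1&(4+\xi)/(1+\xi+\xi^2)\\
6&(1,1,0,1)&1+x^2&\xi^4=\xi+1&(\xi+4\xi^2)/(1+\xi+\xi^2)\\
7&(1,1,1,0)&1+x&\xi^3=\xi+1&(1+4\xi+\xi^2)/(\xi+\xi^2)
\end{array}$$
We fix one of these cases and set $K(t,x,y)=xy-tP(x,y)$. The next lemma is the usual functional equation for the generating series $Q$ of the walks \cite{BM}.

\begin{lem}\label{exist}
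There is a unique pair $(Q,R)\in\C[[t,x,y]]\times\C[[t,x]]$ such that
\begin{equation}\label{kernel}
xy=K(t,x,y)\,Q(t,x,y)+R(t,x)+R(t,y).
\end{equation}
Both series converge and have real coefficients, and $R\in t\,\C[x][[t]]$.
\end{lem}

\begin{proof}
Write $Q=\sum Q_nt^n$ and $R=\sum R_nt^n$. Then \eqref{kernel} says that $Q_0=1$, $R_0=0$ and
$$xyQ_n(x,y)+R_n(x)+R_n(y)=P(x,y)Q_{n-1}(x,y)\qquad(n\geq1).$$
A symmetric series can be written in exactly one way as $xy\,q(x,y)+r(x)+r(y)$, and $q$ is then symmetric. By induction, $Q_n$ and $R_n$ exist, are unique, and are polynomials with nonnegative coefficients. Since $P(1,1)\leq8$, we have $Q_n(1,1)+2R_n(1)\leq8^n$, which gives convergence.
\end{proof}

\begin{lem}\label{notrational}
The series $R$ is not rational.
\end{lem}

\begin{proof}
Suppose that $R=U/V$ with $U,V\in\C[t,x]$ coprime. Since $R\in\C[x][[t]]$, we can substitute any $\eta\in\C$ for $x$ in the identity $U=VR$. Hence $V(t,\eta)\not\equiv0$, as otherwise $x-\eta$ would divide both $U$ and $V$. Choose $t_0\neq0$ such that $V(t_0,\cdot)$ vanishes at no root of $A$, and put $\rho(x)=U(t_0,x)/V(t_0,x)$.

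By \eqref{kernel}, the polynomial $V(t,x)V(t,y)\big(xy-R(t,x)-R(t,y)\big)$ vanishes for $t=xy/P$, so it is a multiple of the irreducible polynomial $K$. Therefore
$$\rho(x)+\rho(y)=xy\quad\text{whenever } K(t_0,x,y)=0 \text{ and } V(t_0,x)V(t_0,y)\neq0.$$
Let $x\to\infty$. Then $x^{-2}K(t_0,x,y)\to-t_0A(y)$. So the two roots $y$ of $K(t_0,x,y)$ tend to the roots of $A$, one of them tending to $\infty$ if $\deg A=1$. When $y$ tends to a finite root $\eta$, we get $\rho(x)=xy+O(1)$, and so $\rho(x)/x\to\eta$.
\begin{itemize}
\item In cases 1, 5 and 6, $A$ has two distinct roots, so $\rho(x)/x$ has two different limits.
\item In cases 3, 4 and 7, $\deg A=1$. The finite root gives $\rho(x)=O(|x|)$. The other root gives $xy=O(|x|+|y|)$, although both $x$ and $y$ tend to $\infty$.
\item In case 2, $y\to0$ and $(xy)^2-xy/t_0=-1-x-y$. Hence $\rho(x)^2\sim(xy)^2\sim-x$, whereas the square of a rational function has even order at $\infty$.
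\end{itemize}
Each case is contradictory.
\end{proof}

From now on we put $t=xy/P(x,y)$, an element of $L=\C(x,y)$. Then $y$ is a root of
$$K=-tA(x)y^2+(x-tB(x))y-tC(x).$$
The two birational involutions
$$\sigma(x,y)=(y,x),\qquad\iota(x,y)=\Big(x,\frac{C(x)}{yA(x)}\Big)$$
preserve $t$: the first by symmetry, and the second because it exchanges the two roots of $K$. Let $\tau=\iota\circ\sigma$, so that $\tau(x,y)=\big(y,C(y)/(xA(y))\big)$.

\begin{lem}\label{infinite}
The map $\tau$ has infinite order.
\end{lem}

\begin{proof}
The equation $\xi^2A(\xi)=C(\xi)$ is listed in the table. Its discriminant is $-283$, $-23$ or $-27$, so it has a nonreal root $\xi$. Since $A$ and $C$ are coprime, $A(\xi)\neq0$. Thus $\tau$ is holomorphic at $(\xi,\xi)$ and fixes this point. Its Jacobian matrix there is
$$\begin{pmatrix}0&1\\-1&s-2\end{pmatrix},\qquad s=2+\frac{C'(\xi)-\xi^2A'(\xi)}{\xi A(\xi)}=\frac{a+4b\xi+c\xi^2}{\xi A(\xi)}.$$
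Using the equation for $\xi$, one gets the values of $s$ in the table.

If $\tau$ had finite order, the eigenvalues would be roots of unity with product $1$, so $s$ would lie in $[0,4]$. In cases 1 to 4, $\xi$ is a real M\"obius function of $s$, so it would be real. In cases 5, 6 and 7, $\xi$ is a root of
$$sX^2+(s-1)X+s-4,\quad (s-4)X^2+(s-1)X+s,\quad (s-1)X^2+(s-4)X-1$$
respectively. The discriminant is $(s-1)^2+4s(4-s)$ for the first two and $(s-2)^2+8$ for the third. It is positive for $s\in[0,4]$, so again $\xi$ would be real.
\end{proof}

\begin{prop}\label{transc}
The series $R$ is transcendental.
\end{prop}

\begin{proof}
The map $(x,y)\mapsto(t,x)$ has generic rank $2$. So it identifies the field of meromorphic germs $F=\Frac\C\{t,x\}$ with a subfield of $\Frac\C\{x,y\}$. The larger field contains $L$ and carries an action of $\sigma$. In it, \eqref{kernel} reads $R+\sigma(R)=xy$.

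We first check that $y\notin F$. Otherwise the discriminant $\Delta=(x-tB)^2-4t^2AC$ of $K$ would be a square in $F$, hence in $\C\{t,x\}$. But for small $x>0$, the number $x/(B+2\sqrt{AC})$ is a simple zero of $\Delta(\cdot,x)$. It tends to $0$ with $x$, because $(a,b,c)\neq(0,0,0)$ gives $B+2\sqrt{AC}\geq\sqrt x$. A square has no simple zeros, so $y\notin F$.

It follows that $y$ has degree $2$ over every field between $\C(t,x)$ and $F$. Hence, if $f\in F$ is algebraic over $\C(t,x)$, then $[L(f):L]=[\C(t,x,f):\C(t,x)]$. In other words, \emph{the minimal polynomial of $f$ over $L$ has its coefficients in $\C(t,x)$}.

Assume that $R$ is algebraic. Let $m\in\C(t,x)$ be the mean of the roots of its minimal polynomial over $L$. From $\sigma(R)=xy-R$ we get $\sigma(m)=xy-m$. So $I=R-m\in F$ satisfies $\sigma(I)=-I$. Let $X^n+e_1X^{n-1}+\dots+e_n$ be the minimal polynomial of $I$ over $L$. Then $\sigma(e_k)=(-1)^ke_k$. Also $\iota(e_k)=e_k$, since $e_k\in\C(t,x)$. Thus $\tau$ fixes the field $\C(t,e_k^2)$ pointwise. By Lemma \ref{infinite}, $L$ cannot be a finite extension of this field, so $e_k$ is algebraic over $\C(t)$.

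Consequently $I$ is algebraic over $\C(t)$. Differentiating its minimal equation over $\C(t)$ with respect to $x$, we see that the meromorphic germ $I(t,x)$ depends only on $t$. Hence $\sigma(I)=I$, and so $I=0$. Then $R=m$ is rational, contrary to Lemma \ref{notrational}.
\end{proof}

\section{Rond's examples}

Let $M_\St\subset\C^2$ be defined by $K(z,w,\ovl w)=0$. Near the origin it is the graph $z=|w|^2/P(w,\ovl w)$ of a real valued function, so Remark \ref{rem} applies.

\begin{thm}[Rond \cite{Ro20}]
Let $\St$ be one of the seven sets above, and let
$$\G_0=\{(z,w,h)\in\C^3\mid |w|^2+2\re h=0\}.$$
The pair $(M_\St,\G_0)$ has a holomorphic solution vanishing at the origin, and every solution, even a formal one, is transcendental. In particular $(M_\St,0)$ does not have the Nash-Artin approximation property.
\end{thm}

\begin{proof}
By Lemma \ref{exist}, $h=-R(z,w)$ is a holomorphic solution and $h(0)=0$.

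Conversely, let $h$ be any solution. The series $xy+h(t,x)+\ovl h(t,y)$ vanishes when $xy/P$ is substituted for $t$, so it is a multiple of $K$ in $\C[[t,x,y]]$. The same holds after exchanging $x$ and $y$. Averaging the two relations, the uniqueness in Lemma \ref{exist} gives $h+\ovl h=-2R$. By Proposition \ref{transc}, $h$ is not algebraic.
\end{proof}

\end{document}
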